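\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}{Theorem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ind{{\mathbb I}}
\def\hH{{\widehat H}}
\def\hI{{\widehat I}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\dH{d_{\rm H}}
\def\KL{{\rm KL}}
\def\len{{\rm len}}
\def\ii{{\rm i}}

\title{Locating the Dependence Barrier:\\ Minimax Entropy Estimation near Unknown Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When variables are strongly dependent, their samples fall in a thin layer around a curved surface, and standard estimators of entropy and mutual information fail. Several geometric estimators have been designed for this regime, but the best achievable accuracy as the layer gets thinner has not been known. We determine it. For a layer of thickness $\sigma$ around an unknown $m$-dimensional surface of smoothness $\beta$ in $\R^D$, carrying a density profile of smoothness $s\le2$, the minimax rate of entropy estimation is
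\[
n^{-s/(s+D)}+(n\sigma^{m/\beta})^{-s\beta/(s\beta+m)}
\]
up to logarithmic factors, uniformly over $n^{-\beta/m}\le\sigma\le1$. A single estimator without tuning parameters attains this rate for all values of $m,\beta,s$ and $\sigma$. We obtain the corresponding rate for the conditional entropy in additive noise models. We also find the exact limit on measurable dependence: if $Y\in\R^k$ is a noisy $\beta$-smooth function of $X\in\R^m$ and has a regular marginal density, then a mutual information of size $I$ can be estimated consistently if and only if $I\le(k\beta/m+o(1))\log n$. The lower bounds rest on pairs of noise densities that have different entropies and become indistinguishable after a small random deformation of the surface.
\end{abstract}

\section{Introduction}

Mutual information is used to rank relationships, select features and orient causal links. In these tasks the strongest dependencies are often the ones of most interest, and they are also the hardest to measure. If $Y$ is almost a function of $X$, the samples of $(X,Y)$ lie in a thin layer around a surface, and a ball large enough to hold a few samples lies mostly outside the layer. The nearest neighbor estimators of Kozachenko and Leonenko \cite{KL87} and of Kraskov, St\"ogbauer and Grassberger (KSG) \cite{KSG04} treat the density as constant on such a ball. It was observed in \cite{GVG14} that the KSG estimate cannot exceed $\log n+O(1)$, so it needs at least of order $e^I$ samples to measure a mutual information $I$. Its limiting bias for a Gaussian channel with $n\asymp e^I$ was computed recently in \cite{GW26}. Distribution-free lower confidence bounds are also limited to $O(\log n)$ \cite{MS20}.

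A natural response is to replace the ball by a shape fitted to the data, such as a rotated box \cite{GVG14}, a Gaussian \cite{GVG15,LP16} or an ellipsoid \cite{LSB18}. Gao, Oh and Viswanath \cite{GOV16} placed this approach in the local likelihood framework. Assuming an exchange of limits, they showed that the asymptotic bias does not depend on the distribution, and they reported large gains at correlations as high as $0.99999$. They asked for rates of convergence, and whether an estimator can exploit lower dimensional structure without being told what it is.

The rate theory developed since then does not cover this regime. Efficient estimators \cite{BSY19}, adaptive nearest neighbor bounds \cite{JGH18} and minimax rates for smoothness $s\le2$ \cite{HJWW20} are known for classes of densities whose derivatives are controlled in the ambient coordinates. A layer leaves every fixed class of this kind as its thickness goes to zero. To our knowledge, no earlier result determines how the optimal error depends on the thickness, or how much mutual information a smooth relationship allows one to measure. We answer both questions.

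{\bf Main Results}:
\begin{enumerate}
\item {\bf Adaptive} estimation: We construct an entropy estimator from histograms with curved cells. It is given only the sample. Theorem~\ref{thm:upper} bounds its error explicitly in the thickness, for mixtures of layers around unknown surfaces.

\item {\bf Minimax} rate: Theorem~\ref{thm:lower} shows that no estimator does better, apart from logarithmic factors, at any thickness. This is the main theoretical contribution. The entropy of a layer does not depend on the shape of the surface, yet not knowing that shape is what limits the accuracy for thin layers.

\item {\bf Conditional entropy} estimation: Theorem~\ref{thm:additive} gives the minimax rate in the additive noise model $Y=g(X)+\sigma Z$, for an arbitrary design. Its dependence on the smoothness of $g$ appears to be new even for $\sigma=1$.

\item {\bf Mutual information} estimation: Theorem~\ref{thm:mi} gives a necessary and sufficient condition for consistent estimation. The sample complexity is $\exp\{(1+o(1))\,mI/(k\beta)\}$. When $X$ and $Y$ have the same dimension, $n$ samples can measure about $\beta\log n$ nats and no more.
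\end{enumerate}

Sections~\ref{sec:model}--\ref{sec:mi} state these results, Sections~\ref{sec:barrier} and~\ref{sec:discussion} interpret them, and the remaining sections contain the proofs.

\section{Thin densities}
\label{sec:model}

Logarithms are natural. We write $H(f)=-\int f\log f$ and $\dH^2(p,q)=\int(\sqrt p-\sqrt q)^2$, and $\|\cdot\|_2$ of a random variable is its root mean square. Fix integers $m,k\ge1$, put $D=m+k$, and fix $\beta>0$, $s\in(0,2]$ and $L\ge1$.

Let $r=\lceil\beta\rceil-1$. The class $\cG(\beta,L)$ of {\em surfaces} consists of the $r$ times differentiable maps $g:\R^m\to\R^k$ with
\[
|\partial^\alpha g(0)|\le L\quad(|\alpha|\le r),\qquad
|\partial^\alpha g(x)-\partial^\alpha g(x')|\le L|x-x'|^{\beta-r}\quad(|\alpha|=r).
\]
The class $\cQ_d(s,L)$ of {\em profiles} consists of the probability densities $q$ on $\R^d$ with
\begin{equation}
\label{eq:profile}
q(u)\le Le^{-\sqrt{|u|}},\qquad \dH^2\big(q(\cdot+t),q\big)\le L|t|^s\qquad\text{for all }u,t\in\R^d .
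\end{equation}
Profiles may vanish. The second condition holds with $s=2$ when the Fisher information is bounded, and with $s=1$ for the uniform density on a convex body.

Split the coordinates of $\R^D$, in any way, into $x\in\R^m$ and $y\in\R^k$. A {\em sheet of thickness} $\sigma\in(0,1]$ is a density
\begin{equation}
\label{eq:sheet}
f(x,y)=\sigma^{-k}\,q\Big(x,\frac{y-g(x)}{\sigma}\Big),\qquad g\in\cG(\beta,L),\quad q\in\cQ_D(s,L).
\end{equation}
Its entropy is $H(q)+k\log\sigma$. Both the shape and the size of the noise across the sheet may vary with $x$. We let $\cF_\sigma$ be the set of mixtures of at most $L$ sheets of thickness $\sigma$, each with its own splitting of the coordinates. Sheets may cross.

This class contains the benchmarks used in \cite{GOV16}: highly correlated Gaussians, their mixtures, and smooth functional relationships with uniform noise. It also contains the usual nonparametric models.

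\begin{propo}
\label{pro:examples}
{\rm(a)} The densities supported in a fixed bounded set, with $s$-H\"older norm on $\R^d$ at most a fixed constant, belong to $\cQ_d(s,L)$ for some $L$.

{\rm(b)} Let $\beta\ge\max\{2,1+s\}$. Let $W$ have an $s$-H\"older density on a compact $m$-dimensional submanifold of $\R^D$ of H\"older smoothness $\beta$, and let $G$ be an independent standard Gaussian vector. There is an $L$ such that the density of $W+\sigma G$ belongs to $\cF_\sigma$ for every $\sigma\in(0,1]$.
\end{propo}

A polynomial approximates $g$ to within $\sigma$ on a cube of side about $\sigma^{1/\beta}$. The expected number of samples above such a cube is of order
\[
N=n\sigma^{m/\beta},
\]
and this quantity will serve as an effective sample size.

\section{Curved histogram entropy estimator}
\label{sec:main}

A {\em grid} is specified by a splitting $(x,y)\in\R^{m'}\times\R^{D-m'}$ of the coordinates with $1\le m'\le D$, three integer powers of two $a,b,h$, and a map $P:\R^{m'}\to\R^{D-m'}$. The map $P$ is a polynomial with rational coefficients on each of finitely many cubes $h(j+[0,1)^{m'})$, $j\in\Z^{m'}$, and is zero elsewhere. The {\em cells} of the grid are
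\[
\Gamma_j=\Big\{(x,y):\Big(\frac xa,\frac{y-P(x)}b\Big)\in j+[0,1)^D\Big\},\qquad j\in\Z^D .
\]
They partition $\R^D$, and each has volume $|\Gamma_j|=a^{m'}b^{D-m'}$. Let $\varpi$ be the product of standard Cauchy densities. A {\em curved histogram} is a density
\begin{equation}
\label{eq:hist}
p=\frac{\varpi+\sum_\Gamma w_\Gamma\,\ind_\Gamma/|\Gamma|}{1+\sum_\Gamma w_\Gamma},
\end{equation}
where $\Gamma$ runs over finitely many cells of finitely many grids and the $w_\Gamma$ are nonnegative integers.

We describe $p$ by a list of integers in a fixed format. For each grid the list gives the splitting, the exponents of $a,b,h$, the indices of the cubes, the numerators and denominators of the coefficients of $P$ expanded at the corner of each cube, and the indices and weights of the cells. Each sublist is preceded by its length, so no description is a prefix of another. Let $\len(p)$ be the sum of $2\log(3+|j|)$ over the entries $j$ of the list. Since $\sum_{j\in\Z}(3+|j|)^{-2}<1$, Kraft's inequality gives $\sum_p e^{-\len(p)}\le1$. From i.i.d.\ samples $V_1,\dots,V_n\in\R^D$ we form
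\begin{equation}
\label{eq:estimator}
\hH=\inf_p\Big\{-\frac1n\sum_{i=1}^n\log p(V_i)+\frac{\len(p)}n\Big\}.
\end{equation}
This is a resubstitution estimator with a two-part description length penalty in the sense of \cite{BC91}. It uses none of $m,\beta,s,\sigma,L$. Define
\begin{equation}
\label{eq:rate}
\rho_n(\sigma)=n^{-s/(s+D)}+N^{-s\beta/(s\beta+m)} .
\end{equation}

\begin{thm}
\label{thm:upper}
There is a constant $C=C(m,k,\beta,s,L)$ such that, for $n\ge3$ and $n^{-\beta/m}\le\sigma\le1$,
\[
\sup_{f\in\cF_\sigma}\|\hH-H(f)\|_2\le C(\log n)^{2D+1}\rho_n(\sigma).
\]
If the sheets in a mixture have different parameters $(m,\beta,s,\sigma)$, each with $N\ge1$, the bound holds with the largest of their rates. For $f\in\cQ_D(s,L)$ and any $D\ge1$, it holds with $n^{-s/(s+D)}+n^{-1/2}$ in place of $\rho_n(\sigma)$.
\end{thm}

The next theorem applies to all estimators, including those that know every parameter of the class.

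\begin{thm}
\label{thm:lower}
There are positive constants $L_0,n_0,c$, depending only on $(m,k,\beta,s)$, such that for $L\ge L_0$, $n\ge n_0$ and every $\sigma\in(0,1]$,
\[
\inf_{\widetilde H}\sup_{f\in\cF_\sigma}\|\widetilde H-H(f)\|_2\ge c\,(\log n)^{-12-4\beta/m}\min\{1,\rho_n(\sigma)\}.
\]
\end{thm}

We have not tried to optimize the powers of $\log n$.

{\bf Theoretical contribution}: The first term of \eqref{eq:rate} is the known rate for densities that are not thin \cite{HJWW20}. The second term needs a new argument. A lower bound for estimating $g$ is of no use, because changing $g$ does not change the entropy. Instead we hide a difference between two profiles behind a random surface. For an integer $M\ge2$, $J=2M$ and $|a|\le1$, let
\begin{equation}
\label{eq:u}
u_\pm^a(t)=(1+a\cos t)(1\pm a\cos Jt),\qquad u_\pm=u_\pm^1 .
\end{equation}
A bar denotes the mean over a period, so $\overline{u^a_\pm}=1$.

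\begin{lemma}
\label{lem:pair}
{\rm(a)} For $1\le\nu\le M$ there is a finite expansion
\[
\prod_{i=1}^\nu u^a_+(t_i)-\prod_{i=1}^\nu u^a_-(t_i)=\sum_{\lambda\in\Z^\nu}b_\lambda e^{\ii\langle\lambda,t\rangle}
\]
in which $\sum_\lambda|b_\lambda|\le2\cdot4^M$, and $|\lambda_1+\dots+\lambda_\nu|\ge M$ whenever $b_\lambda\ne0$.

{\rm(b)} $\overline{u_+\log u_+}-\overline{u_-\log u_-}=\dfrac{2}{J(J^2-1)}$.
\end{lemma}

By (a), up to $M$ observations that share a uniformly random phase cannot tell $u_+$ from $u_-$. By (b), the entropies differ by an amount that is only polynomially small in $M$. We modulate a small part of the noise by $u_\pm$ and let the surface supply the phase. Two difficulties arise. A smooth surface gives nearby samples correlated phases, not equal ones, and the unmodulated samples, which are far more numerous, carry information about the phase. Section~\ref{sec:prooflower} deals with both.

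\section{Conditional entropy in additive noise models}
\label{sec:additive}

Let $\cA_\sigma$ be the set of laws of $(X,Y)$ with
\begin{equation}
\label{eq:anm}
Y=g(X)+\sigma Z,\qquad g\in\cG(\beta,L),\qquad Z\sim q\in\cQ_k(s,L),
\end{equation}
where $X$ has an arbitrary distribution on $[0,1]^m$ and is independent of $Z$. The target is $H(Y|X)=H(q)+k\log\sigma$. This residual entropy is the statistic used to orient causal links in additive noise models, and \cite{KSJS14} studied the consistency of its estimators.

Define $\hH(Y|X)$ as in \eqref{eq:estimator}, with the infimum taken over the conditional densities
\begin{equation}
\label{eq:condhist}
p(y|x)=\frac{\varpi(y)+\sum_j w_j\,b^{-k}\,\ind\{(y-P(x))/b\in j+[0,1)^k\}}{1+\sum_jw_j},
\end{equation}
described in the same way. Put
\[
\rho_n'(\sigma)=n^{-1/2}+n^{-s/(s+k)}+N^{-s\beta/(s\beta+m)} .
\]

\begin{thm}
\label{thm:additive}
For $n\ge3$ and $n^{-\beta/m}\le\sigma\le1$,
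\[
\sup_{\cA_\sigma}\|\hH(Y|X)-H(Y|X)\|_2\le C(\log n)^{2D+1}\rho_n'(\sigma).
\]
For $L\ge L_0$, $n\ge n_0$ and every $\sigma\in(0,1]$, each estimator of $H(Y|X)$ has worst case risk over $\cA_\sigma$ at least $c(\log n)^{-12-4\beta/m}\min\{1,\rho'_n(\sigma)\}$. The lower bound holds even when $X$ is known to be uniform. The constants depend on the parameters as in Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{thm}

For scalar noise with bounded Fisher information and $\sigma=1$, the rate is $n^{-1/2}+n^{-2\beta/(2\beta+m)}$. The exponent $1/2$ therefore requires $\beta\ge m/2$. For the residual {\em variance} under a known design density, $\beta>m/4$ is enough \cite{RLTV08}.

\section{Mutual information estimator}
\label{sec:mi}

Assume $k\le m$ and $\beta>1$, and put $s_0=\min\{1,\beta-1\}$. Let $\cI_\sigma$ consist of the laws in $\cA_\sigma$ for which the density of $Y$ belongs to $\cQ_k(s_0,L)$. This condition keeps $Y$ itself from being thin. Entropy is bounded on each class of profiles (Lemma~\ref{lem:compact}), so uniformly over $\cI_\sigma$,
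\begin{equation}
\label{eq:I}
I(X;Y)=H(Y)-H(q)+k\log(1/\sigma)=k\log(1/\sigma)+O(1).
\end{equation}
By Theorems~\ref{thm:upper} and~\ref{thm:additive}, the estimator $\hI=\hH(Y)-\hH(Y|X)$ has risk at most
\[
C(\log n)^{2D+1}\big\{\rho_n'(\sigma)+n^{-s_0/(s_0+k)}\big\}
\]
when $N\ge1$. It thus converges at a polynomial rate, without knowing any parameter, whenever $I\le(1-\varepsilon)(k\beta/m)\log n$. The next theorem shows that the constant $k\beta/m$ is exact, and settles the critical case as well. Write
\[
\cR_n(\sigma)=\inf_{\widetilde I}\sup_{\cI_\sigma}\|\widetilde I-I(X;Y)\|_2 .
\]

\begin{thm}
\label{thm:mi}
Let $L\ge L_0(m,k,\beta,s)$. For any sequence $\sigma_n\in(0,1]$,
\[
\cR_n(\sigma_n)\to0\qquad\text{if and only if}\qquad\limsup_{n\to\infty}\frac{\log(1/\sigma_n)}{\log n}\le\frac\beta m .
\]
More precisely:

{\rm(a)} For every $\varepsilon>0$ there is $\kappa>0$ such that, for all large $n$, $\cR_n(\sigma)\le\varepsilon$ whenever $\sigma\ge n^{-\beta/m-\kappa}$.

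{\rm(b)} For every $\kappa>0$ there is $\varepsilon>0$ such that, for all large $n$, $\cR_n(\sigma)\ge\varepsilon$ whenever $\sigma\le n^{-\beta/m-\kappa}$.
\end{thm}

The estimator in (a) is of nearest neighbor type, and it uses the parameters of the class. It finds one unusually small cube that contains $T$ design points, fits a polynomial there, and reads the noise entropy from the $T$ residuals. The number $T$ depends on $\varepsilon$ but not on $n$. Thus any fixed accuracy can be reached slightly beyond the point where the surface can be learned to within $\sigma$, and by (b) this margin vanishes as $\varepsilon\to0$.

\section{Locating the dependence barrier}
\label{sec:barrier}

Take $\sigma=n^{-\gamma}$ and let
\[
\gamma_*=\frac{\beta D-m}{m(s+D)}<\frac\beta m .
\]
There are three regimes. For $\gamma\le\gamma_*$ the minimax rate is $n^{-s/(s+D)}$ up to logarithms, the same as if the surface were known. For $\gamma_*<\gamma<\beta/m$ the exponent is $s(\beta-m\gamma)/(s\beta+m)$, which decreases linearly to zero. For $\gamma>\beta/m$ and $L$ large, consistent estimation of the entropy is impossible; see the last paragraph of Section~\ref{sec:proofmi}.

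As an example, consider a scalar relationship ($m=k=1$) with $\beta=3$ and $s=2$. The joint entropy can be estimated at the rate $n^{-1/2}$, up to logarithms, until the mutual information reaches $\frac54\log n$. This is already above the largest value that KSG can return. Consistency is lost at $3\log n$.

Theorem~\ref{thm:mi} does not conflict with \cite{MS20}, which makes no assumption on the distribution. The proof of Lemma~\ref{lem:oracle} shows that $\hH(Y|X)$ is unlikely to underestimate its target by much, whatever the surface is. Smoothness of $g$ makes this estimate tight, and smoothness of the marginal supplies the lower bound on $H(Y)$ that is unavailable in general.

\section{Discussion}
\label{sec:discussion}

\subsection{Related methods}

The upper bounds use established tools. Estimating entropy by the cross entropy of a fitted model is advocated in \cite{MS20}, and Lemma~\ref{lem:oracle} is a standard description length argument \cite{BC91}. What gives the right rate is that a grid has two resolutions: $h$ for the surface and $(a,b)$ for the profile. Their costs add instead of multiplying. Density estimation in a thin tube, also by mixtures that follow the geometry, is studied in \cite{BRR24}. For entropy, \cite{PY13} treats data lying exactly on a manifold, and \cite{GGNP20} treats Gaussian smoothing with a known noise level.

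Functions whose autocorrelations agree up to a high order are familiar from the $k$-deck problem \cite{JK03}. They give lower bounds in multi-reference alignment \cite{BNR20}, where two well separated frequencies play a similar role. Moment matching is the usual route to lower bounds for entropy \cite{WY16,HJWW20}. The new steps here are the entropy gap in Lemma~\ref{lem:pair}(b) and the replacement of independent shifts by one smooth random surface. The use of close design points in Theorem~\ref{thm:mi}(a) follows work on variance estimation \cite{RLTV08,SGWH20}.

\subsection{Open questions}

Our rates are sharp only up to logarithms and only for $s\le2$, the range covered by \cite{JGH18,HJWW20}. Smoother profiles may improve the geometric term. They do not move the threshold in Theorem~\ref{thm:mi}, since the oscillating factor in the proof of (b) can be made as close to $1$ as desired in any fixed number of derivatives.

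That proof uses noise with tails heavier than exponential. The noise in the proof of Theorem~\ref{thm:lower} has Gaussian tails, so for such noise polynomial accuracy also ends at $\gamma=\beta/m$. Whether slower convergence remains possible beyond this point is left open.

Finally, \eqref{eq:estimator} is a combinatorial minimization, and we do not know a polynomial time estimator that attains $\rho_n(\sigma)$. The theorems give a benchmark for fast local methods such as that of \cite{GOV16}, whose own rate in this regime we do not determine.

\section{Proofs}

Throughout, $\ell=\log n$. The constants $C,c>0$ may change from line to line and do not depend on $n$ or $\sigma$. We use two elementary facts. First, for nonnegative functions and any measure $\pi$, the reverse triangle inequality in $L^2(\pi)$ gives
\begin{equation}
\label{eq:convex}
\dH^2\Big(\int p_\alpha\,d\pi(\alpha),\int q_\alpha\,d\pi(\alpha)\Big)\le\int\dH^2(p_\alpha,q_\alpha)\,d\pi(\alpha).
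\end{equation}
In particular, convolution with a probability measure preserves the second condition in \eqref{eq:profile}. Also, $\dH^2$ is subadditive over products of probability densities, so a product of profiles is a profile with a larger $L$. Second, if $q$ is a probability density and $\int|\nabla\sqrt q|^2\le B^2$, then
\begin{equation}
\label{eq:fisher}
\dH^2(q(\cdot+t),q)\le\min\{2,B^2|t|^2\}\le2B^s|t|^s .
\end{equation}

\subsection{Proof of Proposition~\ref{pro:examples}}

(a) Put $\Delta=|q(u+t)-q(u)|$. Then
\[
\big(\sqrt{q(u+t)}-\sqrt{q(u)}\big)^2\le\min\{\Delta,\Delta^2/q(u)\}.
\]
For $s\le1$ we have $\Delta\le C|t|^s$. For $s>1$, the inequality $0\le q(u)+\langle\nabla q(u),t\rangle+C|t|^s$ holds for all $t$ and forces $|\nabla q|\le Cq^{1-1/s}$. Hence $\Delta\le C(q(u)^{1-1/s}|t|+|t|^s)$. If $q(u)\le|t|^s$, then $\Delta\le C|t|^s$. Otherwise $\Delta^2/q(u)\le C|t|^s$, because $s\le2$. Integrating over the two supports proves the claim.

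(b) Locally the manifold is a graph over $m$ of the coordinates. By a partition of unity, the law of $W$ is a finite mixture of laws of $(V,g(V))$, where $g$ is compactly supported and $\beta$-H\"older, and $V$ has a compactly supported $s$-H\"older density $p$. Let $\varphi_d$ be the standard Gaussian density on $\R^d$, and put $\Delta(x,t)=(g(x)-g(x-\sigma t))/\sigma$. Conditioning on the first $m$ coordinates of $G$ shows that $(V,g(V))+\sigma G$ has a density of the form \eqref{eq:sheet} with
\[
q(x,z)=\int\varphi_m(t)\,p(x-\sigma t)\,\varphi_k(z+\Delta(x,t))\,dt .
\]
Since $\beta\ge2$, we have $|\Delta(x,t)|\le C|t|$ and $|\Delta(x,t)-\Delta(x',t)|\le C|t||x-x'|$, uniformly in $\sigma$. The first bound and the compact support of $p$ give $q(u)\le Ce^{-c|u|^2}$. For fixed $t$, part (a) and the second bound show that a shift by $(x',z')$ moves the density $p(x-\sigma t)\varphi_k(z+\Delta(x,t))$ by at most $C(|x'|^{s/2}+|z'|+|t||x'|)$ in $\dH$. Square this and apply \eqref{eq:convex} to obtain \eqref{eq:profile} for shifts of length at most one. For longer shifts use $\dH^2\le2$. \qed

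\section{Proof of Lemma~\ref{lem:pair}}

(a) Write each cosine as a sum of two exponentials and expand. The terms of either product have frequencies $\lambda_i=e_i+Je_i'$ with $e_i,e_i'\in\{-1,0,1\}$, and the absolute values of their coefficients sum to at most $4^\nu$. A term cancels in the difference unless an odd number of the $e_i'$ are nonzero. In that case $\sum_ie_i'$ is odd, so $|\sum_i\lambda_i|\ge J-\nu\ge M$.

(b) Put $b(t)=1+\cos t$ and $G_\pm(t)=(1\pm\cos t)\log(1\pm\cos t)$. Then
\[
u_\pm\log u_\pm=(1\pm\cos Jt)\,b(t)\log b(t)+b(t)\,G_\pm(Jt).
\]
The function $G_\pm(Jt)$ is orthogonal to $\cos t$. So the last term has mean $\overline{G_\pm}$, which is the same for both signs. The Fourier series
\[
\log b(t)=-\log2+2\sum_{j\ge1}\frac{(-1)^{j+1}}{j}\cos jt
\]
shows that, for even $J$,
\[
\overline{b\,(\log b)\cos Jt}=-\frac1J+\frac1{2(J+1)}+\frac1{2(J-1)}=\frac1{J(J^2-1)} .
\]
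The required difference is twice this number. \qed

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:proofupper}

\subsection{An oracle inequality}

\begin{lemma}
\label{lem:oracle}
Let $V\sim f$. For every curved histogram $p$,
\[
\|\hH-H(f)\|_2\le\KL(f\|p)+\frac{\len(p)+2}{n}+\frac{\|\log f(V)\|_2+\|\log p(V)\|_2}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\bar H=-n^{-1}\sum_i\log f(V_i)$. By Markov's inequality and Kraft's inequality, for $t>0$,
\[
\Pr\Big\{\hH<\bar H-\frac tn\Big\}\le\sum_{p'}\Pr\Big\{\prod_{i=1}^n\frac{p'(V_i)}{f(V_i)}>e^{t+\len(p')}\Big\}\le e^{-t}.
\]
Therefore $\|(H(f)-\hH)_+\|_2\le2/n+\|\log f(V)\|_2/\sqrt n$. In the other direction,
\[
\hH\le-\frac1n\sum_i\log p(V_i)+\frac{\len(p)}n .
\]
The average on the right has mean $H(f)+\KL(f\|p)$ and standard deviation at most $\|\log p(V)\|_2/\sqrt n$.
\end{proof}

\subsection{Approximating one sheet}

Let $f$ be as in \eqref{eq:sheet}. Put
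\[
R=4\ell^2,\qquad\omega=\min\{n^{1/(s+D)},\,N^{\beta/(s\beta+m)}\}\in[1,n].
\]
Let $a,b,h$ be the largest powers of two not exceeding $1/\omega$, $\sigma/\omega$ and $(\sigma/\omega)^{1/\beta}$, respectively. On each cube of side $h$ that meets $[-R-1,R+1]^m$, let $P$ be the Taylor polynomial of $g$ of degree $r$ at the corner, with coefficients rounded to multiples of $b$. Then $|P-g|\le Cb$ on these cubes.

Use the straightened coordinates $u=(x,(y-g(x))/\sigma)$, in which the density is $q$. Keep the cells that meet $\{|u|\le R\}$. In these coordinates each kept cell has diameter at most $C/\omega$ and volume at least $(2\omega)^{-D}$. So there are at most $C(R\omega)^D$ of them. By \eqref{eq:profile} they carry all but $C/n$ of the probability.

Let $F$ equal the average of $f$ on each kept cell, and zero elsewhere. Apply \eqref{eq:convex} within each cell and then change to the coordinates $u$:
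\begin{align}
\dH^2(f,F)&\le\frac Cn+\sum_\Gamma\frac1{|\Gamma|}\int_\Gamma\int_\Gamma\big(\sqrt{f(v)}-\sqrt{f(v')}\big)^2\,dv\,dv'\notag\\
&\le\frac Cn+(2\omega)^D\int_{|t|\le C/\omega}\dH^2(q(\cdot+t),q)\,dt\le\frac Cn+C\omega^{-s}.
\label{eq:happrox}
\end{align}

The grid and the kept cells are described by at most $C\{(R\omega)^D+(R/h)^m\}$ integers. Each is at most $n^C$ in absolute value, since $\sigma\ge n^{-\beta/m}$. The choice of $\omega$ gives
\begin{equation}
\label{eq:count}
\frac{(R\omega)^D+(R/h)^m}{n}\le C\ell^{2D}\Big(\frac{\omega^D}n+\frac{\omega^{m/\beta}}N\Big)\le C\ell^{2D}\omega^{-s}.
\end{equation}

\subsection{From Hellinger distance to relative entropy}
\label{sec:kl}

Now let $f=\sum_\alpha\pi_\alpha f_\alpha$ be a mixture of sheets. Carry out the construction for each sheet, with its own parameters, and let $\rho$ be the largest of their rates \eqref{eq:rate}. Let $K$ be the total number of kept cells, and put $F=\sum_\alpha\pi_\alpha F_\alpha$.

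Give a kept cell $\Gamma$ of the sheet $f_\alpha$ the weight $w_\Gamma=\lceil n\pi_\alpha\int_\Gamma f_\alpha\rceil$. The resulting density \eqref{eq:hist} satisfies
\[
p\ge\frac{n}{n+K+1}\,\widetilde p,\qquad\widetilde p=F+\frac\varpi n .
\]
By \eqref{eq:count}, $\len(p)/n\le C\ell^{2D+1}\rho$ and $K/n\le C\ell^{2D}\rho$. By \eqref{eq:convex} and \eqref{eq:happrox}, $\dH^2(f,\widetilde p)\le C\rho$. Since $\int\widetilde p\ge1-C/n$,
\begin{equation}
\label{eq:klsplit}
\KL(f\|p)\le\frac{K+C}n+\int\Big\{f\log\frac f{\widetilde p}-f+\widetilde p\Big\}.
\end{equation}

We have $f\le n^C$ and $\E|V|^2\le C$. The first bound gives $\log(f/\widetilde p)(v)\le C\ell+2D\log(1+|v|)$. We also use the inequality
\[
t\log t-t+1\le C(1+\log_+t)(\sqrt t-1)^2\qquad(t\ge0),
\]
which follows by comparing the two sides near $0$, $1$ and $\infty$. It bounds the integrand in \eqref{eq:klsplit} by $C\ell(\sqrt f-\sqrt{\widetilde p})^2$ wherever $|v|\le n$ or $f\le\widetilde p$. On the remaining set the integrand is at most $f\log(f/\widetilde p)$, and its integral there is at most $C\ell/n$ because $\E|V|^2\le C$. Thus $\KL(f\|p)\le C\ell^{2D}\rho$.

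Finally, $\varpi/(n+K+1)\le p\le n^C$ gives $\|\log p(V)\|_2\le C\ell$. The bounds $f\le n^C$ and $\Pr\{f(V)<e^{-t}\varpi(V)\}\le e^{-t}$ give $\|\log f(V)\|_2\le C\ell$. Lemma~\ref{lem:oracle} now yields
\[
\|\hH-H(f)\|_2\le C\ell^{2D+1}\rho+C\ell n^{-1/2}.
\]
For $D\ge2$ we have $s/(s+D)\le1/2$, so the last term is absorbed. For $f\in\cQ_D(s,L)$ the same proof applies with $m'=D$, no map $P$, and $\omega=n^{1/(s+D)}$. \qed

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:prooflower}

We use Le Cam's method with two priors. Suppose the target takes its values in two sets at distance $\Delta$ under the two priors, and the two marginal laws of the sample are within $1/2$ in total variation. Then the minimax risk is at least $\Delta/4$.

The first term of the rate comes from the following result.

\begin{lemma}[{\cite[Theorem 7]{HJWW20}}, case $p=\infty$]
\label{lem:hjww}
Over the densities supported in $[0,1]^d$ whose $s$-H\"older norm on $\R^d$ is at most a sufficiently large constant, the minimax root mean squared error of entropy estimation is, for large $n$, at least
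\[
c\,\big\{n^{-s/(s+d)}(\log n)^{-(s+2d)/(s+d)}+n^{-1/2}\big\}.
\]
\end{lemma}

Take $g=0$ in \eqref{eq:sheet}. A sample from $f$ is then equivalent to a sample from $q$, so Lemma~\ref{lem:hjww} and Proposition~\ref{pro:examples}(a) give the lower bound $c\,\ell^{-2}n^{-s/(s+D)}$. The rest of this section proves the lower bound for the second term, inside the additive model \eqref{eq:anm}.

\subsection{Random surfaces and clusters}
\label{sec:clusters}

Let $\tau(z)=2\sin^2(\pi z)\ind\{0\le z\le1\}$. Let $X$ have the density $\tau^{\otimes m}$. In this section and the next, the argument for the conditional entropy uses only that this density is supported in $[0,1]^m$ and bounded by $2^m$. The noise coordinates $Z^{(2)},\dots,Z^{(k)}$ are independent with density $\tau$. They and the corresponding coordinates of $g$ will be the same under both hypotheses, so only the first coordinate of $Y$ matters.

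Fix a smooth $\psi\ge0$ supported in $(-1,1)^m$ with $\sum_{j\in\Z^m}\psi(\cdot-j)=1$. For $h\in(0,1]$, let $\psi_j(x)=\psi(x/h-j)$. Let $\cJ$ be the set of $j$ for which $\psi_j$ does not vanish on all of $[0,1]^m$, so that $|\cJ|\le(3/h)^m$. For $x\in[0,1]^m$, the vector $\Psi(x)=(\psi_j(x))_{j\in\cJ}$ is a probability vector with at most $2^m$ nonzero entries. For $U\in\R^{\cJ}$ put $\phi_U(x)=\langle U,\Psi(x)\rangle$. In the $\beta$-H\"older norm on $\R^m$,
\begin{equation}
\label{eq:holder}
\|\sigma\phi_U\|_{C^\beta}\le C\sigma h^{-\beta}\max_j|U_j| .
\end{equation}

Mark each of $X_1,\dots,X_n$ independently with probability $\theta$. Join two marked points if their distance in the maximum norm is less than $2h$, and call the connected components {\em clusters}. For a cluster $S$, let $\cJ_S$ be the set of $j$ with $\psi_j(X_i)>0$ for some $i\in S$. Then $|\cJ_S|\le2^m|S|$, and the sets $\cJ_S$ of different clusters are disjoint.

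A cluster with at least $M$ points contains a tree on $M$ points. There are $\binom nMM^{M-2}\le(en)^M$ such labeled trees, and each is present with probability at most $\theta^M(8^mh^m)^{M-1}$. Hence
\begin{equation}
\label{eq:cluster}
\Pr\{\text{some cluster has at least $M$ points}\}\le ne^M(8^mn\theta h^m)^{M-1}.
\end{equation}

\subsection{The two hypotheses}

Put $B=3+2\beta/m$ and
\begin{gather*}
M=\lceil2\ell\rceil,\qquad J=2M,\qquad\omega=\ell^B\max\{1,N\}^{\beta/(s\beta+m)},\\
\theta=\frac1{\ell(J\omega)^s},\qquad h^m=\frac{\omega^s}{n\ell^2},\qquad v=\frac1{20\ell}.
\end{gather*}
All asymptotic statements below are uniform in $\sigma\in(0,1]$. Since $N\le n$, we have $\omega^s\le n$ for large $n$. So $h\le1$ and $|\cJ|\le3^mn\ell^2$.

{\bf The surface.} Under both hypotheses let $g=(\sigma\phi_U,0,\dots,0)$, where the $U_j$ are independent centered Gaussians with standard deviation $\ell/\omega$. With probability $1-o(1)$ we have $\max_j|U_j|\le\ell^2/\omega$. Moreover,
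\[
\Big(\frac{\sigma h^{-\beta}}\omega\Big)^{m/\beta}=\frac{N\ell^2}{\omega^{s+m/\beta}}\le\ell^{\,2-Bm/\beta}=\ell^{-3m/\beta}.
\]
On that event \eqref{eq:holder} is at most $C/\ell$, so $g\in\cG(\beta,1)$ for large $n$.

{\bf The noise.} Let $\varphi$ be the centered Gaussian density with variance $v$. Define
\[
\mu_\pm(z)=\frac{\varphi(z)\,u_\pm(\omega z)}{\eta_\pm},\qquad
q_\pm=(1-\theta)\,\tau*\varphi+\theta\,\mu_\pm(\cdot-3),
\]
where $\eta_\pm$ normalizes $\mu_\pm$. Under hypothesis $\pm$, the first noise coordinate has density $q_\pm$. We realize it by using the second component for the marked points and the first for the others.

For a bounded $2\pi$-periodic function $G$ with Fourier coefficients $G_j$,
\begin{align*}
\int\varphi(z)G(\omega z)\,dz&=\sum_{j\in\Z}G_je^{-v\omega^2j^2/2},\\
\int\frac{z^2}v\varphi(z)G(\omega z)\,dz&=\sum_{j\in\Z}G_j(1-v\omega^2j^2)e^{-v\omega^2j^2/2}.
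\end{align*}
Since $v\omega^2\ge\ell^5/20$, both integrals equal $\overline G$ up to $\|G\|_\infty$ times a quantity that is smaller than every power of $1/n$. Apply this to $G=u_\pm$ and $G=u_\pm\log u_\pm$. As $\log\varphi$ is quadratic, we obtain
\begin{equation}
\label{eq:mu}
\eta_\pm=1+O(n^{-10}),\qquad H(\mu_\pm)=H(\varphi)-\overline{u_\pm\log u_\pm}+O(n^{-10}).
\end{equation}

We check that $q_\pm\in\cQ_1(s,C)$. The function $\sqrt{u_\pm}$ is bounded by $2$ and is $(J+1)$-Lipschitz. So the derivative of $\sqrt{\mu_\pm}$ has $L^2$ norm at most $CJ\omega$. By \eqref{eq:convex} and \eqref{eq:fisher},
\[
\dH^2(q_\pm(\cdot+t),q_\pm)\le C\{1+\theta(J\omega)^s\}|t|^s\le C|t|^s .
\]
Since $\theta v^{-1/2}\le C$, we also have $q_\pm(z)\le Ce^{-cz^2}$. Thus, whenever $g\in\cG(\beta,1)$, the law of $(X,Y)$ belongs to both $\cA_\sigma$ and $\cF_\sigma$ for $L\ge L_0$.

{\bf The entropy gap.} Let $\chi$ be the indicator of the mark and let $Z\sim q_\pm$. Then
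\[
H(q_\pm)=H(\chi)+(1-\theta)H(\tau*\varphi)+\theta H(\mu_\pm)-H(\chi|Z).
\]
The rule $\ind\{Z>2\}$ recovers $\chi$ except with probability $O(e^{-1/(2v)})=O(n^{-10})$. By Fano's inequality, $0\le H(\chi|Z)\le n^{-9}$ for large $n$. Since $\theta J^{-3}\ge n^{-2}$, Lemma~\ref{lem:pair}(b) and \eqref{eq:mu} give
\begin{equation}
\label{eq:gap}
|H(q_+)-H(q_-)|\ge\theta J^{-3}\ge c\,\ell^{-12-4\beta/m}\max\{1,N\}^{-s\beta/(s\beta+m)} .
\end{equation}
Neither $H(X,Y)$ nor $H(Y|X)$ depends on $U$. Each of them differs between the two hypotheses by exactly $H(q_+)-H(q_-)$.

\subsection{The hypotheses are indistinguishable}

Write the noise of an unmarked point as $A_i+\zeta_i$, with independent $A_i\sim\tau$ and $\zeta_i\sim\varphi$. Write the noise of a marked point as $3+\zeta_i$, with $\zeta_i\sim\mu_\pm$. Reveal the marks and the $A_i$ to the statistician, which can only increase the total variation distance. The design, the marks and the $A_i$ have the same law under both hypotheses. Given these, the data are equivalent to
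\[
y_i=\langle U,\Psi(X_i)\rangle+\zeta_i,\qquad i=1,\dots,n.
\]

Call the design and marks {\em good} if every cluster has fewer than $M$ points and, for every $j\in\cJ$, at most
\[
\Lambda=6\cdot4^m\omega^2/\ell^2
\]
of the $n$ points have $\psi_j(X_i)>0$. Since $n\theta h^m\le\ell^{-3}$, the probability in \eqref{eq:cluster} tends to zero. For fixed $j$, the number of points with $\psi_j(X_i)>0$ is binomial with mean at most $4^mnh^m\le\Lambda/6$. {\em This is where we use $s\le2$.} By Chernoff's bound it exceeds $\Lambda$ with probability at most $2^{-\Lambda}\le2^{-\ell^4}$. So the design and marks are good with probability $1-o(1)$. Condition on a good realization.

We change the noise from $\mu_+$ to $\mu_-$ one cluster at a time. Consider the step for a cluster $S$ with $\nu<M$ points. Reveal also the $U_j$ with $j\notin\cJ_S$, and condition on them. The observations in the other clusters are now independent of the remaining data, and have the same law before and after the step. We may therefore discard them. Let $y$ denote the observations at $S$ and at all unmarked points.

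Let $Q$ be the joint law of $U_S=(U_j)_{j\in\cJ_S}$ and $y$ when the points of $S$ are also given the Gaussian noise $\varphi$. When they are given the noise $\mu_\pm$, the law of $y$ has density $\eta_\pm^{-\nu}F_\pm$ with respect to its law under $Q$, where
\[
F_\pm(y)=\E_Q\Big[\prod_{i\in S}u_\pm\big(\omega(y_i-\langle U,\Psi(X_i)\rangle)\big)\,\Big|\,y\Big],\qquad\E_QF_\pm=\eta_\pm^\nu .
\]

The law $Q$ is a Gaussian linear model. Given $y$, the vector $U_S$ is Gaussian, and its precision matrix is the restriction to $\cJ_S$ of
\[
\frac{\omega^2}{\ell^2}\,{\rm Id}+\frac1v\sum_i\Psi(X_i)\Psi(X_i)^T,
\]
with the sum over the points that were not discarded. For any vector $\xi$, Jensen's inequality gives
\[
\sum_i\langle\xi,\Psi(X_i)\rangle^2\le\sum_j\xi_j^2\sum_i\psi_j(X_i)\le\Lambda|\xi|^2 .
\]
So the precision matrix has norm at most $C\omega^2/\ell$. For every $\xi$ supported on $\cJ_S$ it follows that
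\begin{equation}
\label{eq:cf}
\big|\E_Q[e^{-\ii\langle\xi,U\rangle}\mid y]\big|\le\exp\{-c\,\ell|\xi|^2/\omega^2\}.
\end{equation}

Expand $F_+-F_-$ by Lemma~\ref{lem:pair}(a). The term indexed by $\lambda$ has modulus $|b_\lambda|$ times the left side of \eqref{eq:cf}, evaluated at $\xi=\omega\sum_{i\in S}\lambda_i\Psi(X_i)$. Each $\Psi(X_i)$ is a probability vector, so
\[
\Big|\sum_j\xi_j\Big|=\omega\Big|\sum_{i\in S}\lambda_i\Big|\ge\omega M .
\]
The vector $\xi$ has at most $2^mM$ nonzero entries, so the Cauchy--Schwarz inequality gives $|\xi|^2\ge2^{-m}\omega^2M$. Hence
\[
\sup_y|F_+(y)-F_-(y)|\le2\cdot4^Me^{-c\ell M}\le n^{-10}
\]
for large $n$. By \eqref{eq:mu}, the total variation distance for this step is at most
\[
\E_Q|F_+-F_-|+|1-\eta_+^\nu|+|1-\eta_-^\nu|\le n^{-9}.
\]

There are at most $n$ steps, so the two marginal laws of the sample are at total variation distance $o(1)$. Conditioning the prior on $\max_j|U_j|\le\ell^2/\omega$ changes each law by $o(1)$ and puts both priors inside the class. Le Cam's bound and \eqref{eq:gap} complete the proof. \qed

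\section{Proof of Theorem~\ref{thm:additive}}

{\bf Lower bound.} Section~\ref{sec:prooflower} proves the bound for the last term of $\rho_n'$. The uniform design is allowed there, since its density is bounded by $2^m$. For the other two terms take $g=0$ and apply Lemma~\ref{lem:hjww} with $d=k$.

{\bf Upper bound.} Regard $f(y|x)$, the functions \eqref{eq:condhist} and $\varpi(y)$ as probability densities with respect to the product of the law of $X$ and Lebesgue measure on $\R^k$. Lemma~\ref{lem:oracle} holds for this reference measure with the same proof.

Take $\omega=\min\{n^{1/(s+k)},N^{\beta/(s\beta+m)}\}$, and choose $R,b,h,P$ as in Section~\ref{sec:proofupper}. Let $q_\sigma$ be the density of $\sigma Z$. Let $F_0$ be its histogram on the cubes $b(j+[0,1)^k)$ that meet the ball of radius $\sigma R$. There are at most $C(R\omega)^k$ such cubes. The calculation \eqref{eq:happrox} gives $\dH^2(q_\sigma,F_0)\le C(\omega^{-s}+1/n)$. Since $|P-g|\le C\sigma/\omega$ on $[0,1]^m$, condition \eqref{eq:profile} and the triangle inequality give
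\[
\dH^2\big(q_\sigma(\cdot-g(x)),\,F_0(\cdot-P(x))\big)\le C(\omega^{-s}+1/n)\qquad\text{for all }x\in[0,1]^m .
\]
Let $w_j$ be the ceiling of $n$ times the mass that $F_0$ gives to the $j$th cube. The count \eqref{eq:count} holds with $(R\omega)^k$ in place of $(R\omega)^D$. Section~\ref{sec:kl} now applies with $F(x,y)=F_0(y-P(x))$, and bounds the risk by $C\ell^{2D+1}\omega^{-s}+C\ell n^{-1/2}$. \qed

\section{Proof of Theorem~\ref{thm:mi}}
\label{sec:proofmi}

The equivalence follows at once from (a) and (b). Let $W_1$ denote the Wasserstein distance, and let $d(\mu,\mu')$ be the infimum of $W_1$ between $\mu$ and the translates of $\mu'$.

\begin{lemma}
\label{lem:compact}
Entropy is bounded on $\cQ_k(s,L)$. For each $\varepsilon>0$ there is $\eta>0$ such that $|H(q)-H(q')|\le\varepsilon$ whenever $q,q'\in\cQ_k(s,L)$ and $d(q,q')\le\eta$.
\end{lemma}

\begin{proof}
We have $\|q(\cdot+t)-q\|_{L^1}\le2\sqrt{L|t|^s}$. Together with the envelope in \eqref{eq:profile}, this makes the class compact in $L^1$ by the Kolmogorov--Riesz theorem. Also $|q\log q|\le C\sqrt q\le Ce^{-\sqrt{|u|}/2}$. So entropy is bounded on the class, and it is $L^1$-continuous there by dominated convergence.

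Suppose $d(q_i,q_i')\to0$. The translations involved are bounded, because the means are bounded. Pass to a subsequence along which the translations converge and $q_i,q_i'$ converge in $L^1$. The two limits are translates of each other, so $H(q_i)-H(q_i')\to0$ along this subsequence. This proves the second claim.
\end{proof}

\subsection{Proof of part (a)}

Fix $\varepsilon>0$, and take $\eta$ from Lemma~\ref{lem:compact}. Let $\mathcal N$ be a finite $(\eta/3)$-net of $\cQ_k(s,L)$ for $d$. For a probability measure $\mu$, let $\mathsf H_s(\mu)$ be the entropy of a member of $\mathcal N$ closest to $\mu$. This function is bounded, and
\begin{equation}
\label{eq:net}
q\in\cQ_k(s,L),\quad d(\mu,q)\le\eta/3\qquad\Longrightarrow\qquad|\mathsf H_s(\mu)-H(q)|\le\varepsilon .
\end{equation}
Define $\mathsf H_{s_0}$ in the same way for $\cQ_k(s_0,L)$.

{\bf A crowded cube.} Fix an integer $T\ge2$ and put $\kappa=\beta/(2mT)$. Divide $[0,1]^m$ into $K\le2^mn^{1+1/T}$ equal cubes of side $h\le n^{-(1+1/T)/m}$. Let $\pi$ be the vector of their probabilities. Let $S$ count the $T$-element subsets of the sample whose design points lie in one cube. Then $\E S=\binom nT\|\pi\|_T^T$. Grouping pairs of subsets by the size $i$ of their overlap gives
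\[
{\rm Var}\,S\le C_T\sum_{i=1}^Tn^{2T-i}\|\pi\|_{2T-i}^{2T-i}\le C_T\sum_{i=1}^T(n\|\pi\|_T)^{2T-i}.
\]
By H\"older's inequality, $n\|\pi\|_T\ge nK^{-1+1/T}\ge c\,n^{1/T^2}\to\infty$. Chebyshev's inequality gives $\Pr\{S=0\}\to0$, uniformly over the law of $X$.

{\bf The residuals.} If $S>0$, select one such subset by a rule that depends only on the design, and index it by $1,\dots,T$. Its noise variables remain i.i.d.\ with density $q$. Let $\Pi$ be the orthogonal projection of $\R^T$ onto the vectors of values, at the selected points, of polynomials of degree at most $r$. Its rank is bounded independently of $T$, and its range contains the constants. Apply it to each of the $k$ coordinates, and put
\[
(R_1,\dots,R_T)=\sigma^{-1}({\rm Id}-\Pi)(Y_1,\dots,Y_T),\qquad\bar Z_i=Z_i-\E Z .
\]
On the cube, $g$ is within $Ch^\beta$ of a polynomial of degree at most $r$. Conditionally on the design, $\E|\Pi\bar Z|^2\le C$. Therefore
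\[
\E\Big[\frac1T\sum_{i=1}^T|R_i-\bar Z_i|^2\,\Big|\,\text{design}\Big]\le C\Big(\frac1T+\frac{h^{2\beta}}{\sigma^2}\Big).
\]
If $\sigma\ge n^{-\beta/m-\kappa}$, then $h^\beta/\sigma\le n^{-\kappa}\to0$.

All moments are bounded on a class of profiles. So the expected $W_1$ distance between a profile and the empirical law of $T$ independent draws from it tends to zero as $T\to\infty$, uniformly over the class \cite{FG15}. Let $\mu_R$ be the empirical law of the residuals, and let $\mu_Y$ be that of the first $T$ responses in the original sample. Define
\[
\widetilde I=\mathsf H_{s_0}(\mu_Y)-\mathsf H_s(\mu_R)+k\log(1/\sigma),
\]
with the middle term replaced by zero if $S=0$. By \eqref{eq:I}, the error is always bounded by a constant. By \eqref{eq:net}, it is at most $2\varepsilon$ outside an event whose probability is as small as we wish once $T$, and then $n$, is large. The risk is then at most $3\varepsilon$, which proves (a).

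\subsection{Proof of part (b)}

Fix $\kappa>0$ and let $\sigma\le n^{-\beta/m-\kappa}$. Use the design and the notation of Section~\ref{sec:clusters}, with all points marked ($\theta=1$) and
\[
\delta=\frac{m\kappa}{2\beta},\qquad h^m=n^{-1-\delta},\qquad M=\lceil1/\delta\rceil+2,\qquad J=2M .
\]
Now $M$ does not depend on $n$. By \eqref{eq:cluster}, every cluster has fewer than $M$ points with probability $1-o(1)$.

{\bf A band-limited density.} Following Ingham \cite{Ing34}, put
\[
\vartheta(z)=\prod_{j\ge1}\frac{\sin(a_jz)}{a_jz},\qquad a_j=\frac{j^{-3/2}}6,\qquad w=\frac{\vartheta^2}{\int\vartheta^2}.
\]
Since $\sum_ja_j<1/2$, the characteristic function $\widehat w$ of $w$ vanishes outside $[-1,1]$. Each factor with $a_j|z|\ge2$ is at most $1/2$ in modulus, so $w(z)\le Ce^{-c|z|^{2/3}}$. Also $\vartheta'\in L^2$ by Plancherel's theorem, because $\vartheta$ is band-limited and square integrable.

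{\bf The noise.} For $\omega>2^m+1$ and $|a|\le1$, let $q^a_\pm(z)=w(z)u^a_\pm(\omega z)$. These are probability densities, since every nonzero frequency of $u^a_\pm(\omega z)$ exceeds $1$ in modulus.

For an integrable function $G$ and a bounded periodic function $G'$, we have $\int G(z)G'(\omega z)\,dz\to\overline{G'}\int G$ as $\omega\to\infty$. Applying this with $G=w$ and $G=w\log w$ gives
\[
H(q^1_\pm)\to H(w)-\overline{u_\pm\log u_\pm}.
\]
By Lemma~\ref{lem:pair}(b), we can fix $\omega$ so that $H(q^1_+)\ne H(q^1_-)$.

The function $a\mapsto H(q^a_+)-H(q^a_-)$ is continuous on $[-1,1]$. It is real analytic on $(-1,1)$, because $\log(1\pm a\cos t)$ is holomorphic in $|a|<1$ and locally bounded there, uniformly in $t$. It is not identically zero. So there is an $a$ with $0<a\le1/(J\omega)$ and
\[
\Delta=|H(q^a_+)-H(q^a_-)|>0 .
\]
Fix this $a$, and note that $\Delta$ does not depend on $n$ or $\sigma$. The factor $u^a_\pm(\omega z)$ lies in $[1/4,9/4]$ and has derivative at most $3$ in modulus. By \eqref{eq:fisher}, $q^a_\pm\in\cQ_1(s,C)$ with $C$ independent of $\kappa$. Under hypothesis $\pm$, let the first noise coordinate have density $q^a_\pm$.

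{\bf The surface and the marginal.} Let the $U_j$ be i.i.d.\ with density $w$, and put
\[
g(x)=(x_1+\sigma\phi_U(x),\,x_2,\dots,x_k).
\]
With probability $1-o(1)$ we have $\max_j|U_j|\le\ell^2$. On this event \eqref{eq:holder} is at most $C\ell^2n^{-\kappa/2}\to0$. Since $\beta>1$, it follows that $g\in\cG(\beta,L_0)$ for large $n$.

The map $\Phi(x)=x+\sigma\phi_U(x)e_1$ is then a diffeomorphism of $\R^m$ that is close to the identity in $C^\beta$. The density of $\Phi(X)$ is $(\tau^{\otimes m}/\det\nabla\Phi)\circ\Phi^{-1}$. It has bounded support and bounded $s_0$-H\"older norm. The same is true of the density of $g(X)$, which is one of its marginals. By Proposition~\ref{pro:examples}(a) and \eqref{eq:convex}, the density of $Y$ satisfies the second condition in \eqref{eq:profile} with exponent $s_0$. This density is at most $C\,\Pr\{|Z|\ge|y|-C\}\le Ce^{-\sqrt{|y|}}$, so it satisfies the first condition too. The law of $(X,Y)$ therefore lies in $\cI_\sigma$ for $L\ge L_0$, with $L_0$ independent of $\kappa$.

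The $W_1$ distance between the law of $Y$ and $\tau^{\otimes k}$ is at most $C\sigma\ell^2\to0$. By Lemma~\ref{lem:compact}, $H(Y)\to kH(\tau)$ uniformly. By \eqref{eq:I}, the values of $I(X;Y)$ under the two hypotheses lie in two sets at distance at least $\Delta/2$ for large $n$.

{\bf Equality of the laws.} Condition on a design whose clusters all have fewer than $M$ points. The informative part of the data is
\[
y_i=\frac{Y_i^{(1)}-X_i^{(1)}}\sigma=\langle U,\Psi(X_i)\rangle+Z_i^{(1)},
\]
and different clusters are independent. For a cluster $S$, Lemma~\ref{lem:pair}(a) shows that the two characteristic functions of $(y_i)_{i\in S}$ differ at $t\in\R^S$ by
\[
\sum_\lambda b_\lambda\prod_{i\in S}\widehat w(t_i+\omega\lambda_i)\prod_{j\in\cJ_S}\widehat w\Big(\sum_{i\in S}t_i\psi_j(X_i)\Big).
\]
A nonzero term would need $|t_i+\omega\lambda_i|\le1$ for all $i\in S$ and $|\sum_it_i\psi_j(X_i)|\le1$ for all $j\in\cJ_S$. Summing the second inequality over $j$ gives $|\sum_it_i|\le2^mM$. With the first inequality, this yields
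\[
\omega M\le\omega\Big|\sum_i\lambda_i\Big|\le(2^m+1)M,
\]
contrary to the choice of $\omega$. So the two conditional laws of the data are equal.

The two marginal laws of the sample are therefore within $o(1)$ in total variation. This remains true after conditioning the prior on $\max_j|U_j|\le\ell^2$. Le Cam's bound gives $\cR_n(\sigma)\ge\Delta/8$ for large $n$, which proves (b). \qed

\medskip
The same construction with $g=(\sigma\phi_U,0,\dots,0)$ needs neither $\beta>1$ nor $k\le m$, and it produces laws in both $\cF_\sigma$ and $\cA_\sigma$. Their joint entropies differ by $\Delta$, and so do their conditional entropies. Hence, for all $\beta>0$ and $L\ge L_0$, neither entropy can be estimated consistently when $\sigma\le n^{-\beta/m-\kappa}$.

\end{document}
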